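\documentclass[aps,prx,reprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\asin}{\hat a_{\rm s}^{\rm in}}
\newcommand{\asout}{\hat a_{\rm s}^{\rm out}}
\newcommand{\aiin}{\hat a_{\rm i}^{\rm in}}
\newcommand{\aiout}{\hat a_{\rm i}^{\rm out}}
\newcommand{\din}{\hat d^{\rm in}}

\begin{document}

\title{Exact and Cascadable Frequency-Bin Gates at the Minimum Pump Energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Frequency bins allow one optical fiber to carry high-dimensional quantum states. Cavity-assisted sum-frequency generation was recently proposed as a programmable $M\times N$ gate on such bins. That gate operates in a steady state, becomes exact only as the cavity linewidth vanishes, and generally cannot be cascaded. Here we solve the inverse problem for the same device model at arbitrary pump strength. Two explicitly constructed pump pulses implement any unitary or truncated unitary with fidelity exactly one, in a time $4\pi/\Delta\omega$ for bin spacing $\Delta\omega$, and return the light to its original frequency grid. In a lossless cavity the conversion error falls exponentially with pump energy, and we prove that no other pumps do better. With internal loss rate $\iota$, the error can be made linear in $\iota/\Delta\omega$, whereas every periodic pump leaves the steady-state $N\times N$ gate with an error at least of order $(\iota/\Delta\omega)^{2/3}$. The tolerance to pump errors is independent of dimension. For large $N$ and $99\%$ efficiency per pulse, each pulse needs only $3\%$ more spectral lines than the $N^2$ used in the steady state.
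\end{abstract}

\maketitle

\section{Introduction}

Encoding light in many modes raises the information carried per photon and underlies a range of protocols in quantum computation, communication, and sensing~\cite{roadmap}. Frequency bins suit this purpose because they share one spatial mode and travel through standard fiber~\cite{lu}. Most applications require a programmable linear transformation of the bins. Multiphoton applications also require very low loss, since their success probability decays exponentially with photon number.

Several routes to such a gate are being pursued. Electro-optic processors~\cite{lukens} now perform high-fidelity operations on a few bins with integrated components~\cite{su,congia,yang}. The steady-state scattering matrix of modulated resonators can be designed by optimization~\cite{buddhiraju} or by direct inversion~\cite{cortinovis}. Quantum pulse gates based on sum-frequency generation (SFG)~\cite{eckstein,serino,babel} address arbitrary temporal modes, but time ordering limits the selectivity of a single traveling-wave stage at high conversion efficiency (CE)~\cite{reddy13}. Campbell \textit{et al.} proposed performing a unitary on $N$ separate frequency channels by writing them into, and reading them from, $N$ memories in series~\cite{campbell}.

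Chen recently showed that one cavity is enough~\cite{chen}. In this cavity-assisted SFG (CSFG) gate, $M$ shaped pump tones convert $M$ superpositions of $N$ bins into $M$ cavity resonances. The fidelity and CE tend to one when the linewidth is much smaller than the bin spacing and much larger than the internal loss rate. Three limitations remain. The gate is inexact at finite linewidth. Its periodic boundary condition describes a steady state, which is slow to build up. Its outputs are spaced by the cavity free spectral range (FSR), so they cannot generally enter a second gate.

For one mode, exact pulsed solutions are well known. A shaped control field can store a chosen wave packet in a cavity memory~\cite{gorshkov} or an SFG cavity~\cite{reddy18,korsgaard}. Kiilerich and M{\o}lmer capture $M$ modes with $M$ virtual cavities in series, correcting each coupling for the distortion introduced upstream~\cite{km}. The CSFG resonances have no such ordering, because each drives all the others through the signal field.

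In this work, we characterize every map from the signal to the cavity that the CSFG model can realize, and construct the unique pump for each. This gives an exact, cascadable $M\times N$ gate in one cavity. We then prove matching bounds on pump energy and on loss-limited CE, and show that no periodic pump gives the steady-state gate the same scaling with loss. Finally, we determine the large-$N$ spectrum of the pump, which barely exceeds the signal band. All results are analytical.

\section{Theoretical model}

We adopt the model of Ref.~\cite{chen}. The column vector $\hat b$ collects $M$ idler resonances with external coupling rate $\gamma$, internal loss rate $\iota$, and total linewidth $\kappa=\gamma+\iota$. The vector $g(t)\in\mathbb C^M$ collects the envelopes of the pump tones, multiplied by the nonlinear coupling ($g_k=\eta\beta_k$ in Ref.~\cite{chen}). All resonances couple to one signal field:
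\begin{equation}
\begin{aligned}
\dot{\hat b}&=-\tfrac12(\kappa+gg^\dagger)\hat b-g\,\asin-\sqrt\gamma\,\aiin-\sqrt\iota\,\din,\\
\asout&=\asin+g^\dagger\hat b,\qquad \aiout=\aiin+\sqrt\gamma\,\hat b .
\end{aligned}
\label{model}
\end{equation}
The cavity is initially empty, and the idler and bath inputs are in vacuum. We write $|\cdot|$ for the Euclidean or Hilbert--Schmidt norm and $\|\cdot\|$ for the corresponding $L^2$ norm in time. The pump energy is measured by the dimensionless number $E=\|g\|^2$.

The input occupies the window $0<t<T$, and its modes are
\begin{equation}
\hat A=\int_0^T\!\phi(t)\,\asin(t)\,dt,\qquad \int_0^T\!\phi\phi^\dagger dt=I_N .
\end{equation}
For frequency bins, $\phi_l(t)=e^{i\omega_lt}/\sqrt T$, with $\omega_l=l\Delta\omega$ and $\Delta\omega=2\pi/T$. The construction below applies to any orthonormal set. The target is an $M\times N$ matrix $U$ with $UU^\dagger=I_M$. We compare the transfer kernel $G$ with the ideal kernel $G_0$, for which $\|G_0\|^2=M$, using the full-matrix fidelity and CE of Ref.~\cite{chen}:
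\begin{equation}
\calF=\frac{|\langle G_0,G\rangle|^2}{M\|G\|^2},\qquad
\calC=\frac{|\langle G_0,G\rangle|^2}{M^2}.
\label{merit}
\end{equation}
Throughout, $\eps\in(0,1)$ is a design parameter and $\ell=\ln(1/\eps)$.

\subsection{The $1\times N$ gate}

We first recall the single-output solution. For $M=1$ and $\kappa=0$, the signal contribution to $\hat b(T)$ is $-\int_0^Tf\asin dt$, where
\[
f(t)=g(t)\exp\Big(-\tfrac12\int_t^T|g|^2du\Big).
\]
The exponential accounts for back-conversion after time $t$. Its square equals $1-\int_t^T|f|^2du$, and hence
\begin{equation}
g(t)=f(t)\Big(1-\int_t^T|f|^2du\Big)^{-1/2}.
\label{scalar}
\end{equation}
The choice $f=-\sqrt{1-\eps}\,U\phi$ converts the selected mode with probability $1-\eps$, converts no orthogonal mode, and costs $E=\ell$. This is the control field of Reddy and Raymer~\cite{reddy18}.

\subsection{The $M\times N$ gate}

For $M>1$, Eq.~(\ref{scalar}) cannot be applied tone by tone. The matrix $gg^\dagger$ mixes the resonances, and its values at different times do not commute. The solution of Eq.~(\ref{model}) is
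\begin{equation}
\hat b(T)=-\int_0^T\!e^{-\kappa(T-t)/2}f(t)\,\asin(t)\,dt+\text{vac},
\label{write}
\end{equation}
where ``vac'' denotes annihilation operators of vacuum inputs, and
\begin{equation}
f=Xg,\qquad \dot X=\tfrac12Xgg^\dagger,\qquad X(T)=I .
\label{forward}
\end{equation}

The time-ordered map $g\mapsto f$ can nevertheless be inverted exactly (Appendix~\ref{appA}). \textit{A kernel $f$ is produced by a pump of finite energy if and only if $\int_0^Tff^\dagger dt<I$. That pump is unique and is given by}
\begin{equation}
\begin{aligned}
W(t)&=I-\int_t^Tf(u)f^\dagger(u)\,du,\\
\dot X&=\tfrac12ff^\dagger W^{-1}X,\qquad X(T)=I,\\
g&=X^{-1}f .
\end{aligned}
\label{inverse}
\end{equation}
\textit{Its power and energy are}
\begin{equation}
|g|^2=f^\dagger W^{-1}f,\qquad E=-\ln\det W(0).
\label{energy}
\end{equation}
The equation for $X$ is linear with known coefficients, so no optimization is involved.

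The matrix $X$ satisfies $XX^\dagger=W$ and replaces the square root in Eq.~(\ref{scalar}). Other factorizations of $W$ differ from it by a time-dependent unitary and require a Hamiltonian coupling among the storage modes. The serial cavities of Ref.~\cite{km} have such a coupling, and are related to Eq.~(\ref{model}) by passing to its interaction picture. Equation~(\ref{inverse}) directly gives the factorization that needs only the pump.

\subsubsection{Writing and reading the bins}

The gate consists of two pulses. Let $\psi$ be a vector of $M$ orthonormal output mode functions on $[0,T]$, such as frequency bins on the input grid. Let $g_{\rm w}$ and $g_{\rm r}$ be the pumps that Eq.~(\ref{inverse}) assigns to
\begin{equation}
\begin{aligned}
f_{\rm w}(t)&=-\sqrt{1-\eps}\;e^{-\kappa t/2}\,U\phi(t),\\
f_{\rm r}(t)&=\sqrt{1-\eps}\;e^{-\kappa t/2}\,\psi(T-t).
\end{aligned}
\label{targets}
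\end{equation}
Both kernels obey $\int ff^\dagger dt\le(1-\eps)I$. The pumps therefore exist, and each has energy at most $M\ell$.

In the first window we apply $g_{\rm w}(t)$. By Eq.~(\ref{write}), this stores $\sqrt{1-\eps}\,e^{-\kappa T/2}U\hat A$ in the resonances. In the second window the signal input is in vacuum, and we apply $g_{\rm r}(2T-t)$, which converts the stored light back to the signal band. The output modes $\hat A'=\int_0^T\psi(t)\asout(T+t)\,dt$ are
\begin{equation}
\begin{gathered}
\hat A'=\sqrt{\calC}\;U\hat A+\sqrt{1-\calC}\;\hat V,\\
\calF=1,\qquad \calC=(1-\eps)^2e^{-2\kappa T},
\end{gathered}
\label{gate}
\end{equation}
where $\hat V$ denotes $M$ orthonormal vacuum modes.

Equation~(\ref{gate}) is our main result. It holds for every $U$, every dimension, and every linewidth. The only imperfection is a loss that is the same for all modes. Unconverted light leaves during the first window and is separated from the output in time. The gate does not use the idler port, so the best choice is $\gamma=0$.

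For $M=N$, replacing $f$ by $Uf$ in Eq.~(\ref{inverse}) replaces $X$ by $UXU^\dagger$. Consequently,
\begin{equation}
g_{\rm w}^{(U)}(t)=U\,g_{\rm w}^{(I)}(t).
\label{linear}
\end{equation}
The read pump does not depend on $U$. Once the identity gate has been designed, any other unitary is programmed by a matrix multiplication.

\subsubsection{Conversion efficiency and pump energy}

Consider any pump, any $\gamma$ and $\iota$, and any $M$ orthonormal output modes of the cavity and the idler field. If $E$ is the pump energy delivered while the input is present, then (Appendix~\ref{appB})
\begin{equation}
\calC\le1-e^{-E/M}.
\label{bound}
\end{equation}
For $\kappa=0$ our write pulse has $E=M\ell$ and CE $1-\eps$. It thus attains this bound for every $U$, and unit fidelity costs no additional energy. Likewise, any write--read gate with total pump energy $E$ obeys
\begin{equation}
\calC\le\big(1-e^{-E/2M}\big)^2,
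\label{bound2}
\end{equation}
and Eq.~(\ref{gate}) attains this value when $\kappa=0$.

Equation~(\ref{bound}) also limits the speed of the steady-state gate, which uses $E=M\gamma T$ per window. At the operating point $\gamma/\Delta\omega=0.01$ of Ref.~\cite{chen}, an input confined to one window has a CE of at most $6.1\%$. A CE of $99\%$ requires the input to last more than 70 windows.

\subsubsection{Effect of internal loss}

For $\kappa>0$, the largest CE compatible with unit fidelity can also be found exactly. Define
\[
Q_{\rm w}=\int_0^T\!e^{\kappa(T-t)}\phi\phi^\dagger dt,\qquad
Q_{\rm r}=\int_0^T\!e^{\kappa t}\psi\psi^\dagger dt .
\]
A write--read gate with $\calF=1$ and CE $\calC>0$ exists if and only if (Appendix~\ref{appA})
\begin{equation}
\calC<\calC_*=\big\|Q_{\rm r}^{1/2}UQ_{\rm w}^{1/2}\big\|_{\rm op}^{-2},
\label{optimum}
\end{equation}
where $\|\cdot\|_{\rm op}$ is the largest singular value. Since $Q_{\rm w},Q_{\rm r}\le e^{\kappa T}I$, setting $\gamma=0$ gives
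\begin{equation}
1-\calC_*\le4\pi\,\iota/\Delta\omega .
\label{linloss}
\end{equation}

One may ask whether better pump shaping could give the steady-state gate the same scaling. It cannot. For $N$ adjacent bins and $M=N$, every periodic pump satisfies (Appendix~\ref{appB})
\begin{equation}
1-\calC_{\rm ss}\ge\max\Big\{\frac{\iota}{\gamma+\iota},\,\frac{q^2}{7}\Big\},\quad
q=\frac{N-1}{N}\,\frac{\gamma}{\gamma+\Delta\omega},
\label{nogo}
\end{equation}
where $\calC_{\rm ss}$ is the steady-state CE defined in Ref.~\cite{chen}. For $N\ge2$, unit CE is therefore impossible at finite $\gamma$ even without loss. For $\iota\ll\Delta\omega$, the two terms balance at $\gamma\sim(\iota\Delta\omega^2)^{1/3}$. The steady-state error is thus at least of order $(\iota/\Delta\omega)^{2/3}$, whatever the pump and coupling.

As an example, take $\iota/\Delta\omega=10^{-4}$, as implied by the design values $\gamma/\Delta\omega=\iota/\gamma=0.01$ of Ref.~\cite{chen}. At those values the steady-state error is at least $0.99\%$. With the same internal loss, $\gamma=0$, and $\eps=10^{-3}$, Eq.~(\ref{gate}) gives an error of $0.33\%$ at unit fidelity in two windows. Reducing $\eps$ brings it below $0.13\%$.

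\section{Schemes for high-dimensional quantum processing}

With $\psi=\phi$, the output has the same carrier, spacing, and mode functions as the input. The read window of one gate can then serve as the write window of the next. A chain of $n$ gates implements $U_n\cdots U_1$ with unit fidelity and CE $\calC^n$. Some bins can be measured between gates, and the outcomes can program a later gate through Eq.~(\ref{linear}). This permits adaptive linear-optical circuits in which every stage has the full dimension.

Equation~(\ref{gate}) is an operator identity and applies to any input state. For $M=N$, an $n$-photon state survives with probability $\calC^n$ and is then transformed exactly. Squeezed inputs experience the intended interferometer followed by uniform loss.

The freedom to choose $\psi$ also simplifies detection. If the output modes are disjoint time slots, one time-resolving detector measures all of them. Alternatively, for $\gamma>0$ the read pulse can be omitted. The resonances then empty into separate idler channels with identical exponential envelopes, ready for wavelength demultiplexing. The light collected after time $T$ has unit fidelity and CE $(\gamma/\kappa)(1-\eps)e^{-\kappa T}$.

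\section{Scaling and limitations}

Pump errors do not accumulate with dimension. Any two pumps and their kernels satisfy (Appendix~\ref{appC})
\begin{equation}
\|f-f'\|\le\tfrac32\|g-g'\| .
\label{lipschitz}
\end{equation}
If each pulse has relative root-mean-square error at most $\xi$, the complete gate has $1-\calF\le9\ell\xi^2/\calC$, where $\calC$ is the design value.

The dimension of the steady-state gate is limited by the number of lines the pulse shaper can control, namely $N$ per tone~\cite{chen}. Our pump is a nonlinear function of the bins and might be expected to need many more. Consider $M=N$ adjacent bins with $\kappa=0$ and fixed $\eps$, and retain only the central $\rho N$ Fourier lines of each tone on its window. We show in Appendix~\ref{appC} that the discarded fraction of the pump energy vanishes as $N\to\infty$ whenever
\begin{equation}
\rho>\rho_*=\coth(\pi^2/\ell).
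\label{lines}
\end{equation}
It does not vanish for $\rho<\rho_*$. By Eq.~(\ref{lipschitz}), pumps truncated at any $\rho>\rho_*$ give $\calF\to1$ and $\calC\to(1-\eps)^2$. One finds $\rho_*=1.028$ for $\eps=10^{-2}$ and $\rho_*=1.122$ for $\eps=10^{-3}$. Each pulse therefore needs almost the same number of lines as the steady-state pump. This result is asymptotic and concerns full unitaries. At finite $N$ the exact pump starts with a short peak, and the truncation error must be evaluated from Eqs.~(\ref{inverse}) and (\ref{lipschitz}).

The main cost of the gate is pump power, because the necessary energy is delivered in one window. The mean power exceeds that of the steady-state gate with coupling $\gamma$ by a factor $\ell/\gamma T$, about 110 in the example above. The source must also be pulsed or gated, so that the read window is empty.

Finally, our statements are exact within Eq.~(\ref{model}). That model assumes an undepleted pump and a flat nonlinear response, and it neglects processes displaced by multiples of the FSR. For $M=N$ the mean coupling rate is $(\ell/2\pi)N\Delta\omega$, comparable to the signal bandwidth. The last two assumptions are therefore more demanding than at weak pumping.

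The assumption of a flat response can be relaxed. Let the signal enter through a resonance of linewidth $\Gamma$, as in Ref.~\cite{reddy18}, with $\kappa=0$. A smooth kernel that vanishes at the end of its window remains exactly realizable if the power in Eq.~(\ref{energy}) stays below $\Gamma$ (Appendix~\ref{appC}). For modes defined on the whole time axis and band-limited to $|\omega|\le B$, this is guaranteed for every $M$ and $U$ by
\begin{equation}
\Gamma>\ell B/\pi .
\label{accept}
\end{equation}
The threshold coincides with the Bode--Fano limit for time-independent matching over the same band~\cite{fano}. We have not analyzed corrections from a finite FSR or pump-induced noise.

\section{Conclusion}

We have inverted the multimode CSFG dynamics and obtained a programmable frequency-bin gate with unit fidelity at any linewidth. The gate takes two time windows and can be cascaded. It uses the least possible pump energy in a lossless cavity, and its error scales with internal loss more favorably than that of any periodically pumped steady-state gate on the same bins. At large dimension, these gains require higher pump power but only a small increase in pump bandwidth.

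\appendix

\section{Detailed analysis of the $M\times N$ gate}
\label{appA}

All pumps are square integrable. The linear differential equations below then have integrable coefficients and unique absolutely continuous solutions for given initial or final data.

\subsection{Input--output identity}

Given an $M\times M$ matrix function $w(t)$, let $Z(t)$ solve
\begin{equation}
\dot Z=\tfrac12Z(\kappa+gg^\dagger)-\sqrt\gamma\,w,
\label{adjoint}
\end{equation}
and define
\[
s=-Zg,\qquad R=w-\sqrt\gamma Z,\qquad L=-\sqrt\iota Z .
\]
Differentiating $Z\hat b$ and using Eq.~(\ref{model}) gives
\begin{equation}
\frac{d}{dt}(Z\hat b)+w\,\aiout=s\,\asin+R\,\aiin+L\,\din .
\label{io}
\end{equation}
Equation~(\ref{adjoint}) also gives
\begin{equation}
\frac{d}{dt}(ZZ^\dagger)=ss^\dagger+RR^\dagger+LL^\dagger-ww^\dagger .
\label{balance}
\end{equation}
For $w=0$ and $Z(T)=I$, we have $Z=e^{-\kappa(T-t)/2}X$. Integrating Eq.~(\ref{io}) then yields Eq.~(\ref{write}).

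\subsection{Inversion}

First let a pump $g$ be given, and define $X$ and $f$ by Eq.~(\ref{forward}). As a fundamental solution, $X$ is invertible. Since $d(XX^\dagger)/dt=ff^\dagger$ and $X(T)=I$, we have $XX^\dagger=W$. Thus $W(0)>0$, which is the stated condition on $f$. Moreover,
\[
\dot X=\tfrac12fg^\dagger=\tfrac12ff^\dagger(X^\dagger)^{-1}=\tfrac12ff^\dagger W^{-1}X .
\]
The pump is therefore recovered from $f$ by Eq.~(\ref{inverse}), which proves uniqueness.

Conversely, suppose $\int_0^Tff^\dagger dt<I$. Then $W(t)\ge W(0)>0$, and Eq.~(\ref{inverse}) defines an invertible $X$. Both $XX^\dagger$ and $W$ solve
\[
\dot Y=\tfrac12\big(ff^\dagger W^{-1}Y+YW^{-1}ff^\dagger\big),\qquad Y(T)=I,
\]
so they are equal. The function $g=X^{-1}f$ is square integrable and satisfies
\[
\tfrac12Xgg^\dagger=\tfrac12ff^\dagger(X^\dagger)^{-1}=\dot X .
\]
This is Eq.~(\ref{forward}), so $g$ produces $f$. Finally,
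\[
|g|^2=f^\dagger W^{-1}f=\Tr(W^{-1}\dot W)=\frac{d}{dt}\ln\det W,
\]
and integration gives Eq.~(\ref{energy}).

\subsection{Readout and optimal conversion efficiency}

Let $X_{\rm r}$ be the matrix associated with $g_{\rm r}$, and apply the pump $g(T+t)=g_{\rm r}(T-t)$. The adjoint of Eq.~(\ref{forward}) shows that the cavity propagator from $T$ to $T+t$ is $e^{-\kappa t/2}X_{\rm r}^\dagger(T-t)$. Hence
\begin{equation}
\asout(T+t)=e^{-\kappa t/2}f_{\rm r}^\dagger(T-t)\,\hat b(T)+\text{vac}.
\label{read}
\end{equation}
With Eqs.~(\ref{write}) and (\ref{targets}), the kernel from input time $u$ to output time $T+t$ is
\[
G(t,u)=(1-\eps)e^{-\kappa T}\,\psi^\dagger(t)U\phi(u).
\]
This is a multiple of the ideal kernel. All other contributions to $\hat A'$ come from vacuum inputs, and the commutation relations fix their normalization. This proves Eq.~(\ref{gate}).

Now consider any two pumps with $G=\sqrt{\calC}\,\psi^\dagger U\phi$, absorbing a global phase in $U$. This kernel has rank $M$ and factors through the $M$ resonances. The write and read kernels must therefore be $A_{\rm w}\phi(u)$ and $\psi^\dagger(t)A_{\rm r}$, with constant matrices satisfying $A_{\rm r}A_{\rm w}=\sqrt{\calC}\,U$. By Eqs.~(\ref{write}) and (\ref{read}) and the inversion criterion, these kernels are realizable exactly when
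\[
\|A_{\rm w}Q_{\rm w}^{1/2}\|_{\rm op}<1,\qquad \|Q_{\rm r}^{1/2}A_{\rm r}\|_{\rm op}<1 .
\]
Multiplying the two matrices shows that $\zeta=\sqrt{\calC/\calC_*}$ is less than one. Conversely, if $\zeta<1$, choose
\[
A_{\rm r}=\sqrt\zeta\,Q_{\rm r}^{-1/2},\qquad A_{\rm w}=\sqrt{\calC/\zeta}\;Q_{\rm r}^{1/2}U .
\]
Both norms then equal $\sqrt\zeta$. This proves Eq.~(\ref{optimum}).

\section{Bounds for arbitrary pumps}
\label{appB}

\subsection{Pump energy}

Let the input occupy $[0,T]$, where $T$ may now be arbitrary, and collect outputs until $T'\ge T$. Any $M$ orthonormal output modes of the cavity and idler field have the form $Z(T')\hat b(T')+\int_0^{T'}w\,\aiout dt$, with
\[
Z(T')Z^\dagger(T')+\int_0^{T'}ww^\dagger dt=I .
\]
By Eq.~(\ref{io}), their signal kernel is $s$. Integrating Eq.~(\ref{balance}) from $t\le T$ to $T'$ gives
\[
Z(t)Z^\dagger(t)\le W_s(t)\equiv I-\int_t^Tss^\dagger du .
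\]
Wherever $W_s>0$, it follows that
\[
\frac{d}{dt}\ln\det W_s=g^\dagger Z^\dagger W_s^{-1}Zg\le|g|^2 .
\]
Integrating backward from $W_s(T)=I$ shows that $W_s$ stays positive and that $\det W_s(0)\ge e^{-E}$. The Cauchy--Schwarz and arithmetic--geometric mean inequalities now give
\[
\calC\le\frac1M\int_0^T|s|^2dt=1-\frac{\Tr W_s(0)}{M}\le1-e^{-E/M},
\]
which is Eq.~(\ref{bound}).

For a write--read gate, the same estimate gives $\|f_j\|^2\le M(1-e^{-E_j/M})$ for $j={\rm w},{\rm r}$. Thus
\[
\sqrt{\calC}\le\frac{\|f_{\rm w}\|\,\|f_{\rm r}\|}{M}\le1-\frac{e^{-E_{\rm w}/M}+e^{-E_{\rm r}/M}}{2}.
\]
Convexity of the exponential yields Eq.~(\ref{bound2}).

\subsection{The steady-state gate}

Reference~\cite{chen} imposes $\hat b(T)=\hat b(0)$ and takes the zero-frequency bin of each idler channel as the output. Accordingly, let $M=N$, $\gamma>0$, and $w=I/\sqrt T$. Let $Z$ be the periodic solution of Eq.~(\ref{adjoint}), which exists because $\kappa>0$. Equation~(\ref{io}) identifies $s$ as the signal kernel, and Eq.~(\ref{balance}) gives $\|s\|^2+\|R\|^2+\|L\|^2=N$. Choose the global phase of the ideal kernel $s_0=U\phi$ so that $\langle s_0,s\rangle=N\sqrt{\calC_{\rm ss}}$. Then
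\begin{equation}
\|s-s_0\|^2+\|R\|^2+\|L\|^2=ND,
\label{defect}
\end{equation}
where $D=2(1-\sqrt{\calC_{\rm ss}})$.

Since $L=-\sqrt{\iota/\gamma}\,(w-R)$ and $\|w\|=\sqrt N$,
\[
\|R\|^2+\|L\|^2\ge\|R\|^2+\frac\iota\gamma\big(\sqrt N-\|R\|\big)^2\ge\frac{N\iota}{\gamma+\iota}.
\]
Together with $\calC_{\rm ss}\le\|s\|^2/N$, this proves the first bound in Eq.~(\ref{nogo}).

For the second bound, we isolate the beat between adjacent bins with the functional
\[
\Lambda[Y]=\int_0^Te^{-i\Delta\omega t}\sum_l\big(U^\dagger Y(t)U\big)_{l+1,l}\,dt .
\]
It vanishes on constant matrices and obeys $\Lambda[s_0s_0^\dagger]=N-1$. It also satisfies $|\Lambda[Y_1Y_2^\dagger]|\le\|Y_1\|\,\|Y_2\|$, and $\Lambda[\dot Y]=i\Delta\omega\Lambda[Y]$ for periodic $Y$. Apply $\Lambda$ to Eq.~(\ref{balance}), substitute $Z=(w-R)/\sqrt\gamma$, and expand $s$ about $s_0$. Using Eq.~(\ref{defect}), we obtain
\begin{align*}
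N-1&\le2\sqrt N\|s-s_0\|+ND\\
&\quad+\frac{\Delta\omega}{\gamma}\big(2\sqrt N\|R\|+\|R\|^2\big)\\
&\le N\Big(1+\frac{\Delta\omega}{\gamma}\Big)\big(2\sqrt D+D\big).
\end{align*}
Therefore $\sqrt D\ge\sqrt{1+q}-1\ge q/(1+\sqrt2)$, since $q\le1$. The function $1-\calC_{\rm ss}=D(1-D/4)$ increases on $0\le D\le2$. Substituting the lower bound on $D$ gives $1-\calC_{\rm ss}\ge q^2/7$.

\section{Sensitivity and spectrum of the pump}
\label{appC}

The map $g\mapsto f$ does not depend on $\kappa$, so we study it at $\kappa=0$. The propagator from $u$ to $t\ge u$ is the contraction $X^{-1}(t)X(u)$. A signal amplitude $a$ incident on the empty cavity leaves as $(Sa)(t)=a(t)-\int_0^tk(t,u)a(u)\,du$, where
\begin{equation}
\begin{aligned}
k(t,u)&=g^\dagger(t)X^{-1}(t)X(u)g(u)\\
&=f^\dagger(t)W^{-1}(t)f(u).
\end{aligned}
\label{kdef}
\end{equation}
The operator $S$ is a contraction because $d|b|^2/dt=|a|^2-|Sa|^2$.

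\subsection{Pump errors}

Varying Eq.~(\ref{forward}) gives
\[
\delta X(t)=-\tfrac12\int_t^T\!\big[X(\delta g\,g^\dagger+g\,\delta g^\dagger)X^{-1}\big](u)\,du\;X(t).
\]
With $v=X\delta g$, the variation of the kernel is
\begin{align*}
\delta f(t)&=v(t)-\tfrac12\int_t^Tv(u)k(u,t)\,du\\
&\quad-\tfrac12\int_t^Tf(u)\,m(u,t)\,du,
\end{align*}
where $m(u,t)=\delta g^\dagger(u)X^{-1}(u)f(t)$.

The first line is $(v+S^{\mathsf T}v)/2$, with the transpose of $S$ acting on each component. Its norm is at most $\|v\|\le\|\delta g\|$, since $XX^\dagger\le I$. For the second line, $\int_0^uff^\dagger dt\le W(u)$ implies $\int_0^u|m(u,t)|^2dt\le|\delta g(u)|^2$. Integration against $f$ is a contraction from $L^2$ to $\mathbb C^M$, so this line has norm at most $\|\delta g\|/2$. Integrating along the segment from $g$ to $g'$ proves Eq.~(\ref{lipschitz}).

The write and read maps are contractions, and the loss factors do not exceed one. If each pump has relative error at most $\xi$, the complete kernel therefore changes by $\|\delta G\|\le3\xi\sqrt{M\ell}$. The unperturbed kernel is parallel to $G_0$ and has squared norm $M\calC$. Hence $1-\calF\le\|\delta G\|^2/(M\calC)\le9\ell\xi^2/\calC$, and $\sqrt{\calC}$ changes by at most $3\xi\sqrt\ell$.

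\subsection{Pump spectrum at large $N$}

Take $N$ adjacent bins centered on the carrier. By Eq.~(\ref{linear}), the pump spectrum summed over tones is independent of $U$, so we set $f=\sqrt{1-\eps}\,\phi$. The read kernel differs only by a relabeling of the bins. Choose units in which $N\Delta\omega/2=1$, so that $T=\pi N$. By Eq.~(\ref{energy}), the time average of $|g|^2$ is exactly $p=\ell/\pi$. Both $|g|^2$ and $|k|$ are bounded by $1/(\pi\eps)$, uniformly in $N$.

We first show that $k(t,u)$ becomes stationary, and then recover the pump autocorrelation from it. The variational formula and trial filter below come from causal estimation in white noise~\cite{yovits,kailath}, where Eq.~(\ref{energy}) has a counterpart in Duncan's identity~\cite{duncan}.

For a scalar function $h$ on $[0,t]$, define
\[
J_t[h]=\int_0^t|h|^2du+\frac1\eps\Big|f^\dagger(t)-\int_0^th(u)f^\dagger(u)\,du\Big|^2 .
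\]
Using $W(t)=\eps I+\int_0^tff^\dagger du$, one finds that this quadratic functional is stationary at $h=k(t,\cdot)$, with value $f^\dagger W^{-1}f$. Its quadratic part is at least $\|h\|^2$, so
\begin{equation}
J_t[h]\ge|g(t)|^2+\|h-k(t,\cdot)\|^2 .
\label{variational}
\end{equation}

To construct a trial function, let
\begin{equation}
r(z)=\exp\Big(-\frac{i\ell}{2\pi}\ln\frac{z+1}{z-1}\Big),
\label{outer}
\end{equation}
with the principal logarithm. This function is analytic outside $[-1,1]$, and $|r|<1$ in the upper half-plane. Its boundary values from above have $|r|^2=\eps$ for $|\omega|<1$ and $|r|=1$ for $|\omega|>1$. At infinity, $1-r=ip/z+O(z^{-2})$. By the Paley--Wiener theorem, $1-r(z)=\int_0^\infty k_\infty(\tau)e^{iz\tau}d\tau$ for some $k_\infty\in L^2$. Closing the contour in the upper half-plane gives $\int\mathrm{Re}(1-r)\,d\omega=\pi p$. Since $|1-r|^2=2\,\mathrm{Re}(1-r)-(1-|r|^2)$, Parseval's identity gives
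\begin{equation}
\|k_\infty\|^2=p-(1-\eps)/\pi .
\label{knorm}
\end{equation}

Let $k_\lambda$ be $k_\infty$ truncated to $[0,\lambda]$, and let $\tilde k_\lambda$ be its Fourier transform. For $t\ge\lambda$ and $h(u)=k_\lambda(t-u)$,
\[
J_t[h]=\|k_\lambda\|^2+\frac{1-\eps}{\eps T}\sum_l|1-\tilde k_\lambda(\omega_l)|^2 ,
\]
independently of $t$. As $N\to\infty$, $T^{-1}\sum_l$ tends to $\int_{-1}^1d\omega/2\pi$. If we then let $\lambda\to\infty$, this expression tends to $\|k_\infty\|^2+(1-\eps)/\pi=p$. The average of $|g|^2$ over $[\lambda,T]$ also tends to $p$ as $N\to\infty$. Averaging Eq.~(\ref{variational}) over $t$, and taking the limits in this order, shows that for every fixed $\tau_0$,
\begin{equation}
\frac1T\int_{\tau_0}^T\!dt\int_0^{\tau_0}\!d\tau\,|k(t,t-\tau)-k_\infty(\tau)|^2\to0 .
\label{kconv}
\end{equation}

The integral equation for the propagator, inserted in Eq.~(\ref{kdef}), gives
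\begin{equation}
g^\dagger(t)g(u)=k(t,u)+\tfrac12\int_u^tg^\dagger(t)g(t')\,k(t',u)\,dt' .
\label{volterra}
\end{equation}
Define $\mu_N(\tau)=T^{-1}\int_0^Tg^\dagger(t)g(t-\tau)\,dt$, with $g$ extended by its Fourier series, so that $|\mu_N|\le p$. Set $u=t-\tau$ in Eq.~(\ref{volterra}) and average over $t$. Since $g$ is uniformly bounded, boundary terms are $O(1/T)$, and Eq.~(\ref{kconv}) allows us to replace $k$ by $k_\infty$. Thus
\[
\mu_N=k_\infty+\tfrac12k_\infty*\mu_N+o(1)\quad\text{in }L^2[0,\tau_0],
\]
where $*$ denotes causal convolution. This Volterra equation has a bounded solution operator on each finite interval. Hence $\mu_N$ converges locally in $L^2$ to the solution of $\mu=k_\infty+\frac12k_\infty*\mu$.

Write $g=T^{-1/2}\sum_nc_ne^{i\omega_nt}$, and let $\nu_N$ be the measure with weight $|c_n|^2/T$ at $\omega_n$. It has total mass $p$, and $\mu_N(\tau)=\int e^{-i\omega\tau}d\nu_N$. Because $|\mu_N|\le p$, the Laplace transforms converge for $\mathrm{Im}\,z>0$:
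\begin{equation}
\int\frac{i\,d\nu_N(\omega)}{z-\omega}\to2\,\frac{1-r(z)}{1+r(z)} .
\label{spectrum}
\end{equation}
The right-hand side behaves as $ip/z$ at infinity, so no mass escapes. By the continuity theorem for Stieltjes transforms, $\nu_N$ converges weakly to the measure $\nu$ with this transform.

For real $|\omega|>1$, the right-hand side of Eq.~(\ref{spectrum}) is analytic and purely imaginary, apart from simple poles where $r=-1$. Stieltjes inversion shows that $\nu$ is supported on $[-1,1]$ and these poles, each of which carries positive mass. By Eq.~(\ref{outer}), the outermost poles satisfy
\[
\frac{\ell}{2\pi}\ln\frac{|\omega|+1}{|\omega|-1}=\pi,
\]
that is, $|\omega|=\coth(\pi^2/\ell)$. The fraction of pump energy at $|\omega|>\rho$ therefore tends to zero for $\rho>\rho_*$ and stays bounded away from zero for $\rho<\rho_*$.

\subsection{Finite acceptance bandwidth}

Let the signal enter through a mode $\hat c$ of linewidth $\Gamma$, coupled to the resonances by a pump $\chi(t)\in\mathbb C^M$:
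\[
\dot{\hat c}=-\tfrac\Gamma2\hat c+\chi^\dagger\hat b-\sqrt\Gamma\,\asin,\qquad \dot{\hat b}=-\chi\,\hat c .
\]
For one storage mode, exact inversion of such equations is known~\cite{dilley}. For general $M$, take a smooth realizable kernel $f$ with $f(T)=0$, and define
\[
y=f/\sqrt\Gamma,\qquad x=\dot y-\tfrac\Gamma2y,\qquad W_\Gamma=W-yy^\dagger .
\]
The matrix $W_\Gamma$ is positive definite exactly when $f^\dagger W^{-1}f<\Gamma$. Under this condition, set
\[
\dot X=-yx^\dagger W_\Gamma^{-1}X,\qquad X(T)=I,\qquad \chi=X^{-1}x .
\]
Since $\dot W_\Gamma=-yx^\dagger-xy^\dagger$, the uniqueness argument of Appendix~\ref{appA} gives $XX^\dagger=W_\Gamma$. Hence $\dot X=-y\chi^\dagger$, and substitution yields
\[
\frac{d}{dt}(X\hat b+y\hat c)=-f\,\asin .
\]
Equation~(\ref{write}) therefore holds exactly. Readout follows by reversing the pump in time and sign.

Finally, let $f=-\sqrt{1-\eps}\,U\phi$, where the modes $\phi$ are orthonormal on the whole time axis and band-limited to $|\omega|\le B$. Use units with $B=1$. Equation~(\ref{variational}) holds with the lower integration limit at $-\infty$, and we insert $h(u)=k_\infty(t-u)$. The residual in $J_t$ is then $f^\dagger$ filtered by $r$. By Bessel's inequality, its squared norm is at most $(1-\eps)\int_{-1}^1|r|^2d\omega/2\pi=(1-\eps)\eps/\pi$. Using Eq.~(\ref{knorm}) and restoring units gives
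\[
f^\dagger W^{-1}f\le\ell B/\pi\quad\text{for all }t .
\]
Under Eq.~(\ref{accept}), $W_\Gamma^{-1}$ is thus uniformly bounded. The functions $x$ and $y$ are square integrable and vanish at infinity, so the preceding construction applies with $X(+\infty)=I$.

\end{document}
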